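# Multi-messenger signal from QCD-axion ultracompact minihalos with halo feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

A neutron star spiralling into a primordial black hole inside a QCD-axion minihalo has been proposed as a joint gravitational-wave and radio source. Existing forecasts hold the halo fixed. We instead let the axions move in the field of the shrinking binary. For any mass ratio, we prove that the dissipative dephasing is at most an explicit factor times the vacuum phase times the ratio of halo mass to reduced mass. For the published benchmark, this replaces $2\times10^{8}$ rad by less than $5\times10^{3}$ rad, and by less than 8 rad if only surviving orbits are counted. The radio line persists by a different mechanism. Axions leaving the black hole's Roche lobe fill a closed envelope around both bodies, from which they cannot be ejected. Assuming that this envelope is well mixed, we obtain the axion density at the conversion surface in closed form. With an injection efficiency estimated from published orbit integrations, the flux is $2\times10^{-8}$ of the static value. The Green Bank Telescope can still reach the DFSZ coupling at $10\,\mu$eV for a source at 1 kpc. It can do so throughout the last $2\times10^{6}$ yr of the inspiral, whereas the static model gives a source lifetime below 5 yr.

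## I. Introduction

The QCD axion and primordial black holes (PBHs) may both contribute to the dark matter. Each PBH then collects an ultracompact minihalo (UCMH) of axions with an outer profile $\rho\propto r^{-9/4}$ [1,2]. A neutron star (NS) orbiting such a PBH offers two signals. The halo shifts the gravitational-wave (GW) phase, and axions convert into radio photons in the magnetosphere [3].

Edwards et al. proposed this pair of signals for intermediate-mass black holes [4]. Amaral, Schiappacasse and Tapia-Rebolledo (AST) extended it to PBHs of $1$–$10\,M_\odot$ [5]. They found a large dephasing in the LISA band, and a reach for the Green Bank Telescope (GBT) far below the QCD band. Both studies use a static halo.

Binaries are known to disrupt their halos [6]. Kavanagh et al. modelled this feedback at small mass ratio, and gave an upper estimate of the dephasing from the binding energy of the halo, which they describe as heuristic [7]. Scarcella and Kavanagh simulated mass ratios up to 0.7 at fixed separation [8]. They found that the initial friction lasts only a few orbits at the largest ratios, and that some orbits resist depletion without producing drag. Sharpe et al. integrated test particles through mergers to find the remaining density [9]. To our knowledge, there is no proven bound on the dephasing and no calculation of the radio signal with feedback.

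In this paper we supply both. The dephasing bound holds for any mass ratio and halo profile. The radio calculation rests on a population of axions that the Jacobi integral protects from ejection. Our tools are standard: zero-velocity surfaces [10], collisionless capture by a black hole [11], and phase-space balance of the kind used for particles bound to the Solar system [12,13].

## II. QCD-axion minihalo in a binary

We adopt the halo of AST, which has constant density $\rho_{\rm core}$ inside $r_{\rm core}$. For $M_{\rm PBH}=(1,10)\,M_\odot$,

$$\rho_{\rm core}=(2,\,6)\times10^{-4}\ {\rm g\,cm^{-3}},\qquad r_{\rm core}=(7,\,10)\times10^{-9}\ {\rm pc}.\tag{1}$$

Their core is tangentially supported, but its assumed speed exceeds the escape speed for $r<r_{\rm core}/2$. Where a velocity distribution is needed, we use randomly oriented circular orbits of the same density. Numerical values refer to $M_{\rm PBH}=1\,M_\odot$ and $M_{\rm NS}=1.4\,M_\odot$ unless stated otherwise.

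Let $M$ be the total mass, $q_1=M_{\rm PBH}/M$, $q_2=M_{\rm NS}/M$, and $\mu=q_1q_2M$. The orbit is quasi-circular, with separation $a$, angular frequency $\Omega=\pi f$ and speed $v_b=a\Omega$. It shrinks at the rate [14]

$$h\equiv-\frac{\dot a}{a}=\epsilon\,\Omega,\qquad \epsilon=\frac{64}{5}\,q_1q_2\left(\frac{v_b}{c}\right)^5 .\tag{2}$$

At $f=0.1$ Hz, $a=1.48\times10^9$ cm, $v_b=0.0155c$ and $\epsilon=2.8\times10^{-9}$.

We work to first order in the halo mass. Axions are then test particles in the Newtonian potential $\Phi$ of two point masses on the vacuum inspiral. We take their speeds to be below $c$, as capture by the PBH and the finite size of the star ensure.

Let $E$ and $L$ be an axion's energy and axial angular momentum per unit mass. Its scaled Jacobi energy is

$$K=\frac{E-\Omega L}{v_b^2}=\frac{1}{v_b^2}\left[\frac{V^2}{2}+\Phi-\frac{\Omega^2}{2}(X^2+Y^2)\right],\tag{3}$$

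where $\mathbf V$ and $(X,Y,Z)$ refer to the co-rotating frame. At fixed $a$, $K$ is conserved. The levels $K_1$ and $K_2$ of the first two Lagrange points separate three regimes [10]:

- For $K<K_1$, an axion near the PBH is confined to its Roche lobe.
- For $K_1<K<K_2$, it can reach the NS but cannot leave the binary.
- For $K>K_2$, it can be ejected.

For our benchmark, $K_1=-1.993$ and $K_2=-1.755$.

An orbit of radius $s\ll a$ about the PBH has $K\simeq-q_1a/2s$. Its level therefore rises as the binary shrinks, until the orbit becomes unstable. We say that the axion is then *released*.

## III. Multi-messenger signal during the inspiral

### A. Gravitational wave signature

We define the dissipative dephasing $\Delta\varphi$ from the balance law, using Kepler's relation and the quadrupole torque $\tau_{\rm GW}$. This is the quantity computed by AST, with the halo's actual response in place of a drag formula.

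A subscript 0 marks the start of the observation, and $v_0\equiv a_0\Omega_0$. The vacuum phase remaining to merger is

$$\varphi_0=\frac1{16}\left(\frac{\pi G\mathcal M f_0}{c^3}\right)^{-5/3},$$

where $\mathcal M$ is the chirp mass. We also need

$$n_J=\frac{5}{128\pi q_1q_2}\left(\frac{c}{v_b}\right)^3 .\tag{4}$$

Appendix A shows that, near the binary, $K$ needs at least $n_J$ orbits to change by one. For both PBH masses, $n_J>600$ below 1 Hz.

**Theorem.** *Consider axions of total mass $m$ around a binary of any mass ratio, while $v_b\le0.1c$. Let $r$ be the distance from the barycentre. Suppose that:*

1. *each axion starts either outside $r=3a_0$ on a bound Kepler orbit, or inside it with $K\le4$;*
2. *no axion stays inside $r=3a$ with $K>4$ for more than $n_J$ orbits.*

*Then, apart from a recoil term that does not accumulate, each axion exchanges at most $\lambda a_0^2\Omega_0$ of angular momentum per unit mass with the binary, with $\lambda=50$. The dephasing obeys*

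$$\boxed{\;|\Delta\varphi|\le5\lambda\,\frac{m}{\mu}\,\varphi_0 .\;}\tag{5}$$

*Without conditions 1 and 2, the same statements hold with $\lambda=6c/v_0+4$.*

Condition 1 includes every axion inside $3a_0$ that is bound to the PBH in our benchmarks (Appendix B). Condition 2 concerns axions moving faster than $2.8\,v_b$ in the rotating frame. We expect these to remain only through a long run of nearly head-on deflections. Dropping both conditions costs less than a factor of 8 at 0.1 Hz.

The bound on each axion is proved in Appendix A. To obtain Eq. (5), let $\Lambda(t)$ be the angular momentum gained by the halo, so that $|\Lambda|\le\lambda m a_0^2\Omega_0$. With $L_{\rm orb}=\mu a^2\Omega$, the balance law reads $\tau_{\rm GW}\,dt=-dL_{\rm orb}-d\Lambda$. Since $d\varphi=2\Omega\,dt$,

$$\Delta\varphi=-2\int W\,d\Lambda,\qquad W\equiv\frac{\Omega}{\tau_{\rm GW}}\propto L_{\rm orb}^4 .\tag{6}$$

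The weight $W$ is positive and decreasing, so integration by parts gives $|\Delta\varphi|\le2W_0\sup|\Lambda|$. The vacuum phase is $\varphi_0=2\int W\,dL_{\rm orb}=\tfrac25W_0\,\mu a_0^2\Omega_0$. Taking the ratio gives Eq. (5).

Table I applies the theorem to three nested populations.

- The first is the whole core.
- The second is the mass inside $3a_0$. Circular orbits beyond about $2.4a$ are stable around a circular binary [15] and are left behind as it shrinks.
- The third applies if the binary formed at a wider separation and has already cleared the unstable orbits. The stability limit for retrograde orbits about the PBH is $0.36a$ or $0.54a$ for the two masses (interpolating Table 2 of Ref. [16]). We count all the mass inside this radius.

**Table I.** Dephasing in radians from $f_0=0.1$ Hz. The first row evaluates the static formula of AST. The others are upper bounds from Eq. (5) with $\lambda=50$.

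| | $M_{\rm PBH}=1\,M_\odot$ | $M_{\rm PBH}=10\,M_\odot$ |
|---|---|---|
| Static halo | $2\times10^8$ | $4\times10^6$ |
| Whole core | $5.3\times10^5$ | $3.7\times10^5$ |
| Mass inside $3a_0$ | $4.5\times10^3$ | $5.2\times10^3$ |
| Stable orbits about the PBH | $7.9$ | $30$ |

The static values exceed what the entire core could supply. For the surviving orbits, the bound is lower by seven and five orders of magnitude, and is close to the detection threshold of $\pi/2$ used by AST.

For an inner profile $\rho\propto r^{-\gamma}$, the last two rows scale as $f_0^{-(11-2\gamma)/3}$. A large dephasing at these frequencies would therefore point to a cusp rather than a flat core. The theorem does not cover conservative corrections, such as the halo's contribution to the chirp mass. These are of relative order $m/\mu$.

### B. Radio signatures from resonant axion–photon conversion

#### 1. The trapped envelope

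An axion released above $K_2$ is soon ejected. Its chance of first reaching the conversion radius $r_c$ is only of order $r_c/a\lesssim10^{-3}$, and we neglect this contribution.

An axion released between $K_1$ and $K_2$ cannot be ejected, however close its encounters. It moves between the two bodies inside a closed surface, which we call the *envelope*. The NS does not absorb it, so it stays until it falls into the PBH.

The release radius shrinks in proportion to $a$. We therefore write the rate at which mass enters the envelope as

$$\dot M_{\rm env}=4\pi w\,s^3\rho_{\rm halo}(s)\,h,\qquad s=a/4,\tag{7}$$

which defines an efficiency $w$. The Newtonian problem has no scale other than $a$. For a power-law halo, $w$ thus depends only on the mass ratio and the shape of the orbit distribution.

We estimate $w$ from the integrations of Quarles et al. [16]. In a circular binary, orbits inclined by $0^\circ$ or $30^\circ$ survive up to about the radius at which the inner Lagrange point opens, and few survive beyond it. For our mass ratio this radius is $0.23a$. Such orbits are released just above $K_1$, inside the required range. Counting only inclinations below $30^\circ$ gives

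$$w\simeq\frac{1-\cos30^\circ}{2}\left(\frac{0.23}{0.25}\right)^3\simeq0.05 .\tag{8}$$

This is an estimate. It omits more inclined orbits, and those integrations start from circular orbits instead of following a slow inspiral. We keep $w$ explicit below.

#### 2. Dark matter density at the conversion radius

We make one dynamical assumption: released axions spread uniformly over the chaotic part of their Jacobi surface, and this part includes the orbits passing close to either body. The distribution function is then $\mathcal F(E_J)$, with $E_J=Kv_b^2$.

Appendix B shows that an axion remains in the envelope for about 40 orbits at 0.1 Hz and 800 orbits at 1 mHz. This leaves many crossings for mixing, yet is much shorter than the inspiral. The envelope is therefore in a steady state. Since the NS lobe contains no sink, $\mathcal F$ is the same in both lobes.

Define $I=\int\mathcal F\,dE_J$. By Eq. (3), velocities at each point are isotropic, with $d^3V=4\pi V\,dE_J$. At $r_c\ll a$, every envelope axion has speed $V_c=(2GM_{\rm NS}/r_c)^{1/2}$ to leading order. Hence

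$$\rho_c=4\pi V_c\,I .\tag{9}$$

The PBH captures slow particles with angular momentum below $j_c=4GM_{\rm PBH}/c$ [11]. Take a sphere of radius $r$ about it, with $GM_{\rm PBH}/c^2\ll r\ll a$. The inward flux element is $|V_r|\,d^3V=dE_J\,d^2V_t$, and capture requires a tangential speed $V_t<j_c/r$. The capture rate is therefore

$$\dot M_{\rm cap}=4\pi r^2\,\pi\left(\frac{j_c}{r}\right)^2I=4\pi^2j_c^2\,I .\tag{10}$$

In the steady state $\dot M_{\rm cap}=\dot M_{\rm env}$. Eliminating $I$ gives

$$\rho_c=\frac{V_c\,c^2\,\dot M_{\rm env}}{16\pi G^2M_{\rm PBH}^2}.\tag{11}$$

The volume of the envelope and the form of $\mathcal F$ have both dropped out. Equations (2) and (7) give $\dot M_{\rm env}=\tfrac{4\pi}{5}w\rho_{\rm halo}G^2M_{\rm PBH}M_{\rm NS}v_b^2/c^5$, so

$$\boxed{\;\rho_c=\frac{w}{20}\,\frac{M_{\rm NS}}{M_{\rm PBH}}\left(\frac{v_b}{c}\right)^2\frac{V_c}{c}\;\rho_{\rm halo}(a/4).\;}\tag{12}$$

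If the chaotic region contains only fractions $\chi_{\rm NS}$ and $\chi_{\rm PBH}$ of the close orbits, $w$ is multiplied by $\chi_{\rm NS}/\chi_{\rm PBH}$. A partly emptied capture cone would raise $\rho_c$.

Replacing $j_c$ by $r_cV_c$ in Eq. (10) gives the flux into the conversion sphere. Each axion therefore enters that sphere on average

$$N=\frac{M_{\rm NS}\,r_c\,c^2}{8GM_{\rm PBH}^2}\tag{13}$$

times, which is 1.6 for $r_c=13$ km. Unlike the chance $r_c/a$ on an open level, $N$ does not fall with separation. This is why wide binaries stay bright.

#### 3. Radiated flux and linewidth

To isolate the effect of feedback, we keep the conversion model of AST, which follows Ref. [3]. The line flux at distance $d$ is

$$F=\frac{2r_c^2\rho_cV_c\,p\,c^2}{d^2},\qquad p=\frac{\pi}{3}\,\frac{g_{a\gamma\gamma}^2B^2(r_c)\,r_c}{m_a},\tag{14}$$

with $p$ in natural units.

We use their typical Galactic NS, with polar field $10^{13}$ G, period 3 s, radius 10 km, obliquity $30^\circ$ and viewing angle $20^\circ$. For $m_a=10\,\mu$eV, at the mean spin phase, $r_c=13$ km and $B(r_c)=3.8\times10^{12}$ G. Writing $g_{15}=g_{a\gamma\gamma}/10^{-15}\,{\rm GeV^{-1}}$, we have $p=3.8\times10^{-11}g_{15}^2$. For the flat core,

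$$F=2.0\times10^{3}\ {\rm Jy\,Hz}\;\,g_{15}^2\,\frac{w}{0.05}\left(\frac{f}{0.1\,{\rm Hz}}\right)^{2/3}\left(\frac{1\,{\rm kpc}}{d}\right)^2 .\tag{15}$$

At 0.1 Hz, Eq. (12) gives $\rho_c/V_c=5.6\times10^{-21}\,{\rm g\,s\,cm^{-4}}$. The static model gives $2.9\times10^{-13}$ in the same units. Feedback thus reduces the flux by a factor $2\times10^{-8}$. Even if every released axion were trapped ($w\simeq3$), the factor would be about $10^{-6}$.

The envelope also fixes the intrinsic linewidth, because it occupies a narrow range of $K$. Appendix B gives

$$\frac{\Delta\nu_{\rm int}}{\nu}\lesssim\left(K_2-K_1+2\sqrt{\frac{2q_2r_c}{a}}\right)\frac{v_b^2}{c^2}.\tag{16}$$

This is 0.18 MHz at $f=0.1$ Hz, compared with 3.5 MHz in the static model.

Orbital motion spreads the line over $\nu q_1v_b/c$, but this modulation can be removed with the GW ephemeris. What remains is Eq. (16), combined in quadrature with the co-rotation width of 0.1 MHz estimated by AST.

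#### 4. Sensitivity to nearby neutron stars

For a Gaussian line of width $\Delta\nu$, the radiometer equation gives

$${\rm SNR}=\frac{F}{\rm SEFD}\left(\frac{n_{\rm pol}\,t_{\rm obs}}{2\sqrt\pi\,\Delta\nu}\right)^{1/2}.\tag{17}$$

We take a system equivalent flux density of 12 Jy for the GBT, two polarizations, $t_{\rm obs}=10$ h and ${\rm SNR}=5$. With the static density, these inputs give a threshold of $1.3\times10^{-19}\,{\rm GeV^{-1}}$, matching the lower end of the range quoted by AST for this star. Table II gives the thresholds with feedback.

**Table II.** Smallest detectable coupling for $m_a=10\,\mu$eV, $d=1$ kpc and $w=0.05$. It scales as $d\,w^{-1/2}$. The KSVZ and DFSZ axions have $g_{15}=3.9$ and $1.5$ at this mass [17].

| $f$ | Time to merger | $\Delta\nu$ [MHz], raw / corrected | $g_{15}$, raw | $g_{15}$, Doppler corrected |
|---|---|---|---|---|
| 100 mHz | 9 yr | 16 / 0.2 | 0.92 | 0.31 |
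| 10 mHz | $4\times10^3$ yr | 7.2 / 0.1 | 1.6 | 0.56 |
| 1 mHz | $2\times10^6$ yr | 3.4 / 0.1 | 2.9 | 1.2 |

With Doppler correction, the KSVZ axion is detectable to about 13 kpc at 0.1 Hz and 3 kpc at 1 mHz. At 1 mHz and 1 kpc, it remains detectable for any $w>0.005$. The GW amplitude of that source is $1.2\times10^{-21}$, within reach of LISA [18], which would supply the position and ephemeris. For a flat core, the Andromeda source considered by AST is out of reach.

The gain lies in the duration. In the static model,

$$\dot a=\dot a_{\rm vac}\left[1+(a/r_*)^{11/2}\right],\qquad r_*\simeq3\times10^{-10}\ {\rm pc}.$$

Let $t_*\simeq1.4$ yr be the vacuum merger time from $r_*$. The whole passage through the core then takes at most

$$4t_*\int_0^\infty\frac{x^3\,dx}{1+x^{11/2}}=3.0\,t_*<5\ {\rm yr}.\tag{18}$$

With feedback, the drag is negligible, and the line stays detectable for the full vacuum inspiral time in Table II. Suppose binaries form below 1 mHz at a given rate. The number of detectable KSVZ sources within 3 kpc is then larger than in the static model by a factor of at least $4\times10^5$.

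## IV. Conclusions

We have included halo feedback in both signals from an NS–PBH inspiral in a QCD-axion minihalo.

- The dissipative dephasing obeys Eq. (5) at any mass ratio. The static-core values cannot be attained, and the signal from the surviving flat core is at most tens of radians from 0.1 Hz.
- The radio line is fed by axions trapped between the first two Lagrange levels. Their density follows from a balance between Roche-lobe overflow and capture by the PBH, Eq. (12).
- The line is far fainter than the static forecast, but it is narrower and lasts millions of years. Galactic sources still probe the QCD band, already at millihertz GW frequencies.

The first result is a theorem within the Newtonian test-particle model. The other two assume a mixed envelope, and their normalization uses the estimate in Eq. (8). Three-body integrations could test both. We have also assumed a circular orbit, an inner halo that survives the formation of the binary, and the magnetosphere of AST. We have not computed the formation rate, so we make no claim about the absolute number of sources.

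## Appendix A: Bound on the angular momentum exchanged by one axion

Set $GM=1$, so that $v_b=a^{-1/2}$ and $a^2\Omega=a^{1/2}$. An axion is *inside* if $r\le3a(t)$ and *outside* otherwise. Since $a^4$ decreases linearly in time, $\dot h=4h^2$ and $a^2$ is concave.

The potential depends on time through the orbital angle and through $a$. Hence

$$\dot E=\Omega\dot L+\dot a\,\partial_a\Phi .\tag{A1}$$

### 1. Motion outside

Write $\Phi=-1/r+\Psi$. The multipole coefficients of $\Psi$ begin at $l=2$ and are bounded by $q_1q_2a^l\le a^l/4$. The Bernstein–Szegő inequality gives $|\nabla(P_l/r^{l+1})|\le(l+1)/r^{l+2}$. Summing the series for $r\ge3a$,

$$|\Psi|\le\frac1{72a},\qquad|\nabla\Psi|\le\frac{7}{48r^2},\qquad|\partial_a\Phi|\le\frac{5}{144a^2}.\tag{A2}$$

Let $e=v^2/2-1/r$, and let $\sigma$ be arc length, so that $|de/d\sigma|\le|\nabla\Psi|$.

On an arc with $e\ge0$, the curvature is at most $|\nabla\Phi|/v^2\le55/(96r)$. Therefore $d^2(r^2/2)/d\sigma^2\ge41/96$. If $r_m$ is the smallest radius on the arc, attained at $\sigma_m$, then

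$$r^2\ge r_m^2+\tfrac{41}{96}(\sigma-\sigma_m)^2 .$$

For an arc ending by time $t$, we have $r_m\ge3a(t)$. The total variation of $e$ along it is at most

$$\frac7{48}\,\frac{\pi}{r_m}\sqrt{\frac{96}{41}}<\frac1{4a(t)} .\tag{A3}$$

Now take any interval $[t_1,t]$ spent outside. If $e>0$ throughout, Eq. (A3) bounds its change. Otherwise both end values lie in $[-1/3a(t),\,1/4a(t)]$, since each is either non-positive or joined to a zero of $e$ by a positive arc. In both cases,

$$|E(t)-E(t_1)|\le\left(\frac13+\frac14+\frac2{72}\right)\frac1{a(t)}=\frac{11}{18\,a(t)}.\tag{A4}$$

Equation (A1) gives $dL=a^{3/2}(dE-\partial_a\Phi\,da)$. We integrate the first term by parts using Eq. (A4), and bound the second using Eq. (A2):

$$|L(t)-L(t_1)|\le\left(3\cdot\frac{11}{18}+\frac5{72}\right)a(t_1)^{1/2}<2a_0^{1/2}.\tag{A5}$$

This uses neither condition of the theorem.

### 2. Entry

Suppose an axion leaves the inner region and keeps $e>0$. Then

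$$\frac{d^2}{dt^2}\frac{r^2}{2}=v^2-\mathbf x\cdot\nabla\Phi\ge\frac{41}{48r}>0 .$$

Thus $r^2-9a^2$ is convex in time and cannot return to zero.

With condition 1, it follows that every entering axion had $e\le0$ at some moment of its latest interval outside. By Eq. (A3), it enters with $e\le1/4a$, and so $v^2\le7/6a$. At entry, therefore,

$$K\le\frac14+\frac1{72}+3\sqrt{\frac76}<4 .\tag{A6}$$

### 3. Motion inside

Define $\tilde K=a(E-\Omega L+h\,\mathbf x\cdot\mathbf v)$. Inside, $|\tilde K-K|\le3\epsilon c/v_b<10^{-3}$. We omit corrections of this size or smaller, which the rounding of the final constants covers.

Homogeneity of the potential gives $a\,\partial_a\Phi=-\Phi-\mathbf x\cdot\nabla\Phi$. Using Eq. (A1), $\dot\Omega=\tfrac32h\Omega$ and $d(\mathbf x\cdot\mathbf v)/dt=v^2-\mathbf x\cdot\nabla\Phi$, we find exactly

$$\frac{d\tilde K}{dt}=\frac{ah}{2}\left(v^2-\Omega L\right)+3ah^2\,\mathbf x\cdot\mathbf v .\tag{A7}$$

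For $v<c$, $r\le3a$ and $v_b\le0.1c$, the right side is smaller than $h(c/v_b)^2$ in magnitude. A unit change of $K$ therefore takes at least $(v_b/c)^2/(2\pi\epsilon)=n_J$ orbits. Equation (A6) and conditions 1 and 2 now imply that $K\le5$ whenever the axion is inside.

To convert this into a bound on $L$, use units with $a=\Omega=1$, and place the two bodies on the $X$ axis. Let $(\xi,0,0)$ be the point nearest the axion on the segment joining the bodies, and let $\delta$ be the distance to that point. Then $|\xi|\le1$, $|Y|\le\delta$ and $|\Phi|\le1/\delta$.

For $\delta\ge1$, the bound $K\le5$ gives $v^2/2-3v-1\le5$. Hence

$$|L|\le3v\le3(3+\sqrt{21})<23 .$$

For $\delta<1$, $L$ includes a term that is large near either body and is balanced by that body's recoil. We separate it by defining

$$\mathcal B=\xi Y\max(1-\delta,0),\qquad \bar L=L-\dot{\mathcal B}.$$

Using $L=X^2+Y^2+XV_Y-YV_X$, we obtain

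$$\bar L=X^2+Y^2+\left[(X-\xi)V_Y-YV_X\right]+\xi\delta V_Y-(1-\delta)Y\dot\xi+\xi Y\dot\delta .\tag{A8}$$

Each of the last four terms is at most $\delta V$ in magnitude. Also $X^2+Y^2\le4$, so Eq. (3) gives $V^2\le14+2/\delta$ and hence $\delta V\le4$. Thus $|\bar L|\le20$.

Restoring units, $|\bar L|\le23a^{1/2}$ everywhere inside, and $\bar L=L$ outside. A captured axion moves with the PBH and satisfies the same bound.

The separated term is the time derivative of a function with $|\mathcal B|\le a^2/4$. It shifts the orbital phase by $O(m/\mu)$ radians, with no factor of $\varphi_0$, and does not accumulate.

### 4. Total exchange

If the axion is never inside, Eq. (A5) applies directly. Otherwise, split its history at the first and last times at which it is inside. Each outer piece contributes at most $2a_0^{1/2}$, and $|\bar L|\le23a_0^{1/2}$ at both splitting times. Therefore

$$|\bar L(t)-\bar L(t_0)|\le(2+23+23+2)\,a_0^{1/2}=50\,a_0^2\Omega_0 .\tag{A9}$$

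Without conditions 1 and 2, use $L$ itself and the bound $|L|\le3a_0c$ at the splitting times. This gives $\lambda=6c/v_0+4$. ∎

## Appendix B: Properties of the envelope

We use units with $GM=a=\Omega=1$.

**Jacobi energy near one body.** Let $\mathbf y=\mathbf x-\mathbf x_i$ be the position relative to body $i$, and let $r_j$ be the distance to its companion $j$. Let $e_i$ and $\ell_i$ be the two-body energy and axial angular momentum about body $i$. Substitution in Eq. (3) gives

$$K=e_i-\ell_i-\frac{q_j}{r_j}-\mathbf x_i\cdot\mathbf y-\frac{q_j^2}{2}.\tag{B1}$$

An axion bound to the PBH has $e_1<0$ and $|\ell_1|\le\sqrt{2q_1y}$. Inside $r=3$ it also has $y\le3+q_2$. Equation (B1) then gives $K<3.7$ for both benchmarks, as condition 1 requires.

At the conversion surface, Eq. (B1) becomes

$$e_2=K+q_1+\frac{q_1^2}{2}+\ell_2+O(r_c^2),\qquad|\ell_2|\lesssim\sqrt{2q_2r_c}.$$

The photon frequency in the NS frame is $(m_ac^2/2\pi\hbar)(1+e_2v_b^2/c^2)$. Letting $K$ range from $K_1$ to $K_2$ gives Eq. (16).

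**Lagrange levels.** For $q_1=5/12$, the two lowest saddles of $\Phi-(X^2+Y^2)/2$ lie on the axis. One is $0.465$ from the PBH toward the NS, and the other is $0.642$ from it on the opposite side. Evaluating Eq. (3) there with $V=0$ gives the values of $K_1$ and $K_2$ in Sec. II.

**Residence time.** Treating each lobe as Keplerian, the phase-space volume per unit $K$ is

$$\mathcal N\simeq\sum_i(2\pi)^3q_i^3(-2e_i)^{-5/2}\simeq6$$

midway between $K_1$ and $K_2$. By Eq. (10), the capture flux per unit $K$ is $64\pi^2q_1^2(v_b/c)^2$. Their ratio is about 40 orbital periods at 0.1 Hz and scales as $f^{-2/3}$. It is far below $(K_2-K_1)\,n_J$, so axions are captured long before they drift out of the envelope.

**Filling of the NS lobe.** At level $K_1+\Delta K$, the phase-space flux through the inner saddle is $2\pi^2(\Delta K)^2/\omega_1\omega_2$ to leading order [19]. Here $\omega_{1,2}\simeq3$ are the oscillation frequencies about the saddle. The NS lobe therefore fills in a time of order $(\Delta K)^{-2}$, while the inspiral changes the level appreciably in a time $\Delta K/\epsilon$. The two lobes share the same $\mathcal F$ except for $\Delta K\lesssim\epsilon^{1/3}\sim10^{-3}$. This is about one percent of the envelope's range at 0.1 Hz, and less at lower frequencies.

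## References

[1] E. Bertschinger, Astrophys. J. Suppl. **58**, 39 (1985).

[2] J. Adamek, C. T. Byrnes, M. Gosenca and S. Hotchkiss, Phys. Rev. D **100**, 023506 (2019).

[3] A. Hook, Y. Kahn, B. R. Safdi and Z. Sun, Phys. Rev. Lett. **121**, 241102 (2018).

[4] T. D. P. Edwards, M. Chianese, B. J. Kavanagh, S. M. Nissanke and C. Weniger, Phys. Rev. Lett. **124**, 161101 (2020).

[5] D. W. P. Amaral, E. D. Schiappacasse and K. Tapia-Rebolledo, arXiv:2608.25338.

[6] B. J. Kavanagh, D. Gaggero and G. Bertone, Phys. Rev. D **98**, 023536 (2018).

[7] B. J. Kavanagh, D. A. Nichols, G. Bertone and D. Gaggero, Phys. Rev. D **102**, 083006 (2020).

[8] F. Scarcella and B. J. Kavanagh, arXiv:2612.37658.

[9] C. Sharpe, T. F. M. Spieksma, Y. B. Ginat, R. S. Beckmann, A. Heger and B. Kocsis, arXiv:2611.13170.

[10] C. D. Murray and S. F. Dermott, *Solar System Dynamics* (Cambridge University Press, 1999), Ch. 3.

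[11] S. L. Shapiro and S. A. Teukolsky, *Black Holes, White Dwarfs, and Neutron Stars* (Wiley, 1983), Ch. 14.

[12] A. Gould, Astrophys. J. **368**, 610 (1991).

[13] W. Dehnen, T. O. Hands and R. Schönrich, arXiv:2112.07486.

[14] P. C. Peters, Phys. Rev. **136**, B1224 (1964).

[15] M. J. Holman and P. A. Wiegert, Astron. J. **117**, 621 (1999).

[16] B. Quarles, G. Li, V. Kostov and N. Haghighipour, Astron. J. **159**, 80 (2020), arXiv:1912.11019.

[17] G. Grilli di Cortona, E. Hardy, J. Pardo Vega and G. Villadoro, JHEP **01** (2016) 034.

[18] T. Robson, N. J. Cornish and C. Liu, Class. Quantum Grav. **36**, 105011 (2019).

[19] R. S. MacKay, Phys. Lett. A **145**, 425 (1990).
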